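# The homotopy type of spaces of residually dominated types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hrushovski–Loeser retraction theorem for real-valued henselian fields of equicharacteristic $0$ which need not be algebraically closed. Over a maximal field with value group $\mathbb R$ whose residue field is, for instance, real closed, $p$-adically closed or pseudofinite, the space of residually dominated types on a definable set has the homotopy type of a finite simplicial complex. For every residue field and every dense value group, the closure of a definable set in Berkovich space retracts onto such a complex. We also determine the real analytification of a semialgebraic set. It is homeomorphic to a real semialgebraic set if the field has a countable dense subset, and contains no non-constant path otherwise.

## 1. Introduction

Stable domination was developed for algebraically closed valued fields in [HHM]. Its main geometric application is the theorem of Hrushovski and Loeser [HL]: the stably dominated types on a definable set form a space which retracts by deformation onto a piecewise linear skeleton. Domination has since been carried over to other valued fields. Ealy, Haskell and Maříková treated real closed valued fields [EHM], Ealy, Haskell and Simon treated henselian fields of equicharacteristic $0$ with bounded Galois group [EHS], and further generalizations appear in [Vi] and [CRV]. The geometric application has not followed. Cubides Kovacsics, Rideau-Kikuchi and Vicaría [CRV] give as their main motivation the problem of finding the homotopy type of the spaces formed by these types, and record as open the case of the real analytification of [JSY]. We address both problems for real-valued valuations.

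Let $K$ be a henselian real-valued field of equicharacteristic $0$, and let $X\subseteq K^n$ be definable with parameters in the valued field $K$. Write $\widehat X$ for the space of types over $K$ of points of $X$ in real-valued elementary extensions, and $X^{\mathrm{an}}$ for its image in Berkovich affine space. If $K$ is maximal with value group $\mathbb R_{>0}$, then $\widehat X$ consists of the types on $X$ orthogonal to the value group, which are the residually dominated ones. The hypothesis on the residue field below is that of Walsberg and Ye [WY]. It holds for algebraically closed, real closed and pseudofinite fields, and for non-trivially henselian fields of characteristic $0$.

**Theorem 4.5.** *Assume that the value group of $K$ is divisible and that its residue field is éz. Then $X^{\mathrm{an}}$ admits a strong deformation retraction onto a finite simplicial complex, and has a basis of contractible open sets. In particular, $\widehat X$ has the homotopy type of a finite simplicial complex.*

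On passing to closures, no hypothesis on the residue field is needed.

**Theorem 4.1.** *Assume that the value group of $K$ is dense in $\mathbb R_{>0}$. Then the closure $\overline X$ of $X$ in Berkovich affine space admits a strong deformation retraction onto a finite simplicial complex, and has a basis of contractible open sets.*

Both assumptions on the value group are necessary (Remark 1.6). We do not know whether the assumption on the residue field in Theorem 4.5 can be removed.

Over a real closed field, the same types carry a finer topology which remembers signs. This gives the real analytification $S_r^{\mathrm{an}}$ of a semialgebraic set $S$, and it behaves quite differently.

**Theorem 5.2.** *Let $R$ be a real closed field with a non-trivial non-archimedean absolute value compatible with its order. Let $S\subseteq R^n$ be semialgebraic, and let $S_{\mathbb R}$ be the realization over $\mathbb R$ of a triangulation of $S$.*

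1. *If $R$ has a countable dense subset, then $S_r^{\mathrm{an}}$ is homeomorphic to $S_{\mathbb R}$.*
2. *Otherwise, every path in $S_r^{\mathrm{an}}$ is constant.*
3. *In either case, if $S$ is closed and bounded, then $S_r^{\mathrm{an}}$ has the shape, and hence the Čech cohomology, of $S_{\mathbb R}$.*

The spaces $X^{\mathrm{an}}$ and $\overline X$ depend on the arithmetic of the residue field, and nothing in the theorem of [HL] forces its paths to stay inside them. Our main construction is a retraction of affine space which respects rationality. Through each point we find canonical analytic discs, defined over any complete field containing the point, along which prescribed polynomials have constant leading term. The retraction moves a point to the boundaries of these discs, one coordinate at a time.

Retracting a family of lines onto the convex hull of a divisor and then moving the base is the strategy of [HL], where the two theorems of Section 4 are proved for algebraically closed $K$ in every characteristic. Earlier results for smooth spaces are due to Berkovich [Be2]. Our towers of polynomials come from Zariski equisingularity (see [PP]), and our discs are close in spirit to the trivializations of Halupczok [Ha]. Averaging roots is a standard device from cell decomposition. The finiteness of the skeleton rests on a theorem of Ducros [Du]. The basic properties of $S_r^{\mathrm{an}}$ and its embedding in the real spectrum are due to Jell, Scheiderer and Yu [JSY]. See [CVY] for recent work relating analytifications to definable types.

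The rest of this section collects preliminaries. Section 2 constructs the discs, and Section 3 assembles them into a retraction. Section 4 proves the results on definable sets. Section 5, which is independent of Sections 2–4, treats the real analytification.

### 1.1. Notation

Valuations are written multiplicatively. We fix a non-trivially real-valued henselian field $K$ whose residue field $k$ has characteristic $0$. We write $\mathrm{rv}(a)$ for the leading term of $a$: thus $\mathrm{rv}(a)=\mathrm{rv}(b)$ means that $a=b$ or $|a-b|<|a|$. An *extension* is always a complete real-valued field extension. For a tuple $a$ we use the notation $a_{<j}$, $a_{\le j}$, $a_{>j}$ for its subtuples.

Let $\mathbb A^n$ be the space of multiplicative seminorms on $K[x_1,\dots,x_n]$ extending the absolute value, with the topology of pointwise convergence. It is locally compact and Hausdorff, and finite morphisms induce proper maps with finite fibres. A tuple $a$ in an extension defines a point $[a]$, and every point arises in this way. If $a\in L^n$ and $a'\in L'^n$ define the same point, then $L$ and $L'$ embed in a common extension so that $a=a'$.

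A tuple $u$ is *generic* over a subfield $F$ if
$$\Big|\sum c_\nu u^\nu\Big|=\max_\nu |c_\nu||u|^\nu$$
for all polynomials over $F$. Some coordinates of $u$ may be zero. Genericity says that the leading terms of the non-zero coordinates are algebraically independent over the graded residue field of $F$. It therefore depends only on $\mathrm{rv}(u)$, and is unchanged if $F$ is replaced by an algebraic extension. Moreover, $(u,u')$ is generic over $F$ if and only if $u$ is generic over $F$ and $u'$ is generic over $F(u)$. For $c\in F$, we call $s$ *generic in the ball $B(c,r)$* over $F$ if $|s-c|=r$ and $s-c$ is generic over $F$.

### 1.2. Quantifier elimination

**Fact 1.1** ([Ba], [vdD]).

1. An inclusion of henselian fields of equicharacteristic $0$ is elementary if the inclusions of residue fields and of value groups are elementary.
2. For definable $X\subseteq K^n$ there are polynomials $f_1,\dots,f_m$ over $K$ such that, in every elementary extension, membership of $a$ in $X$ depends only on $\mathrm{rv}(f_1(a)),\dots,\mathrm{rv}(f_m(a))$.
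3. The value group is stably embedded, as a pure ordered abelian group.

Suppose that the value group is divisible. For $a\ne0$, let $\mathrm{res}^N(a)$ be the class in $k^\times/(k^\times)^N$ of the residue of $a/b^N$, where $|b|^N=|a|$. Quantifier elimination then takes the following form.

**Fact 1.2** ([ACGZ, §§4–5]). If the value group is divisible, every definable subset of $K^n$ is a finite union of sets given by conditions
$$(|f_1(x)|,\dots,|f_m(x)|)\in G,\qquad \big(y(x),\mathrm{res}^N f_1(x),\dots,\mathrm{res}^N f_l(x)\big)\in Y.$$
Here the $f_i$ are polynomials, $l\le m$, and $y(x)$ is a tuple of residues of quotients $f_i(x)/f_{i'}(x)$ with $i,i'\le l$. The set $G$ is definable in the value group with $0$ adjoined, and $Y$ is definable in the residue field with its sort $k^\times/(k^\times)^N$. The first condition implies that $f_1,\dots,f_l$ are non-zero and that the quotients have absolute value $1$.

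**Lemma 1.3.** *Let $\Gamma$ be a dense subgroup of $\mathbb R_{>0}$, and let $\Theta\subseteq(\Gamma\cup\{0\})^m$ be definable in the ordered group $\Gamma$. Then the closure of $\Theta$ in $\mathbb R^m$ is semialgebraic.*

*Proof.* Partitioning according to the vanishing coordinates, we may assume $\Theta\subseteq\Gamma^m$. Take logarithms and write $\Gamma$ additively. Dense archimedean groups eliminate quantifiers once congruences are added to the language [We]. So $\Theta$ is a finite union of sets $C\cap A$, where $C\subseteq\mathbb R^m$ is given by affine equations and strict inequalities with integral linear parts, and $A\subseteq\Gamma^m$ is invariant under translation by $N\Gamma^m$ for some $N\geq 1$.

Suppose $p\in C\cap A$, and let $\Lambda$ be the lattice of integer vectors parallel to $C$. Then $p+N\Gamma\otimes\Lambda$ lies in $A$ and is dense in the affine span of $C$. Thus $C\cap A$ is empty or dense in $C$. In multiplicative coordinates $C$ is semialgebraic, and hence so is its closure. ∎

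### 1.3. Spaces of types: definition and basic properties

**Definition 1.4.** Let $X\subseteq K^n$ be definable. We let $\widehat X$ be the set of types $\mathrm{tp}(a/K)$, and $X^{\mathrm{an}}\subseteq\mathbb A^n$ the set of points $[a]$, where $a\in X(L)$ and $L$ is a real-valued elementary extension of $K$. As in [HL], we give $\widehat X$ the coarsest topology making $|f|$ continuous for every polynomial $f$. We let $\overline X$ be the closure in $\mathbb A^n$ of $\{[a]:a\in X(K)\}$.

The map $\widehat X\to X^{\mathrm{an}}$ is onto and identifies exactly the topologically indistinguishable points. It is therefore a homotopy equivalence, with any set-theoretic section as a homotopy inverse.

By Fact 1.1, completion is an elementary extension. Each ball of the completion of $K$ has a centre in $K$, so $X(K)$ is dense in the set defined by $X$ there. Thus completing $K$ changes neither $X^{\mathrm{an}}$ nor $\overline X$. **From now on $K$ is complete**, and so are the fields $L$ in Definition 1.4.

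**Remark 1.5.** Suppose that $K$ is maximal with value group $\mathbb R_{>0}$, and that $a$ lies in an arbitrary elementary extension $K^*$, with $K(a)$ unramified over $K$. Adjoin to $K(a)$ lifts of a transcendence basis of the residue field of $K^*$ over that of $K(a)$, and take the relative algebraic closure. By Fact 1.1, this is a real-valued elementary substructure of $K^*$. So $\widehat X$ is the set of types on $X$ which add nothing to the value group. For bounded Galois group these types are residue field dominated by [EHS, Theorem 4.5]. The general equivalence with residual domination is in [CRV].

**Remark 1.6.** If $|K^\times|$ is discrete, each function $|f|$ takes values in the totally disconnected set $|K|$ on both $\overline X$ and $X^{\mathrm{an}}$. If $|K^\times|$ is dense but not divisible, each $|f|$ omits on $X^{\mathrm{an}}$ the dense set of elements of the divisible hull lying outside $|K^\times|$. In these cases the respective spaces are totally disconnected.

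**Example 1.7.** Let $K$ be real closed with a convex valuation, let $t>0$ with $|t|<1$, and let $X$ be the set of $K$-points of the curve $y^2=x(x-t)(x-1)$. The analytification of the curve is connected. On $X$, however, either $|x|\le|t|$ or $|x|\ge1$, and both occur. So $X^{\mathrm{an}}$ and $\overline X$ are disconnected.

**Definition 1.8.** A subspace $Z\subseteq\mathbb A^n$ is *polyhedral* if, for every finite tuple $f$ of polynomials, there is a strong deformation retraction of $Z$, with end map $\rho$, such that:

- $|f|$ and $\rho$ are constant along its paths;
- for some tuple $g$ of polynomials extending $f$, the map $|g|$ is a homeomorphism of $\rho(Z)$ onto a real semialgebraic set.

**Lemma 1.9.** *A polyhedral space $Z$ admits a strong deformation retraction onto a finite simplicial complex, and has a basis of contractible open sets.*

*Proof.* Real semialgebraic sets have both properties, by triangulation. The first assertion follows at once. For the second, a basic neighbourhood of $z\in Z$ has the form $O=\{|f|\in\Omega\}$ with $\Omega$ open. Take a retraction for $f$, and a contractible open neighbourhood $W$ of $\rho(z)$ in $O\cap\rho(Z)$. Then $\rho^{-1}(W)$ is an open neighbourhood of $z$ in $O$ which retracts by deformation onto $W$. ∎

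### 1.4. Discs and path lifting

Let $D$ be the open disc of centre $c$ and radius $\delta$ over an extension $L$, and let $\mathcal O(D)$ be the ring of power series $h=\sum h_m(s-c)^m$ converging on $D$. Points of $D$, and zeros of $h$, are taken in arbitrary extensions of $L$. Call $h$ *level* if it is identically zero or has no zeros. By the theory of Newton polygons, a level function has constant leading term on $D$.

For bounded $h$ and $0\le r\le\delta$, put
$$\|h\|_{c,r}=\sup_m|h_m|r^m .$$
This is a multiplicative seminorm in $h$, and is continuous in $r\in[0,\delta]$. For $r<\delta$ it depends only on the ball $B(c,r)$, and equals $|h(s)|$ for $s$ generic in this ball over $L$.

**Lemma 1.10.** *Let $L$ be algebraically closed, and let $P\in\mathcal O(D)[y]$ be monic. Suppose that $P(s,y)$ has exactly $m$ distinct roots for every $s\in D$. Then $P=\prod_{l=1}^m(y-\alpha_l)^{e_l}$, where $\alpha_l\in\mathcal O(D)$ and the differences $\alpha_l-\alpha_{l'}$ have no zeros for $l\neq l'$.*

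*Proof.* It suffices to work on each closed subdisc about $c$ with radius in $|L^\times|$. Its ring of functions is a principal ideal domain, so the monic squarefree part $Q$ of $P$ has coefficients in that ring. At each point, $Q$ and $P$ have the same roots. The discriminant of $Q$ is non-zero at some point, so $\deg Q=m$, and then it is non-zero at every point. Thus $Q$ defines a finite étale cover of a closed disc. In residue characteristic $0$ every such cover is split [Be1, §6.3]. ∎

**Lemma 1.11.** *Let $\pi:Y\to B$ be a proper map of locally compact Hausdorff spaces with finite fibres, and let $\psi:[0,1]\times B\to B$ be a homotopy starting at the identity. Suppose that for each $y\in Y$ there is exactly one path $\gamma_y$ starting at $y$ and lifting $\psi(\cdot,\pi y)$. Then $(t,y)\mapsto\gamma_y(t)$ is continuous.*

*Proof.* Let $(t_\alpha,y_\alpha)$ be a universal net converging to $(t,y)$. By properness, $\gamma(s)=\lim\gamma_{y_\alpha}(s)$ exists for each $s$, and lies over $\psi(s,\pi y)$.

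Fix $s$. Choose disjoint open neighbourhoods of the points of the fibre over $\psi(s,\pi y)$, and let $O$ be the one containing $\gamma(s)$. By properness, their union contains the preimage of a neighbourhood of $\psi(s,\pi y)$. So there is an interval $J$, a neighbourhood of $s$ in $[0,1]$, such that $\gamma_{y_\alpha}(J)$ eventually lies in this union. Being connected, it eventually lies in $O$.

As $O$ can be taken arbitrarily small, $\gamma$ is continuous and $\gamma_{y_\alpha}(t_\alpha)\to\gamma(t)$. Since $\gamma(0)=y$, uniqueness gives $\gamma=\gamma_y$. ∎

## 2. Towers and leaves

In this section we construct the discs along which the retraction will run.

**Definition 2.1.** A *tower* is a sequence $P_1,\dots,P_n$, where $P_i\in K[x_1,\dots,x_i]$ is monic of positive degree in $x_i$, with the following property. For $i>1$ and $a$ in an algebraically closed field containing $K$, the number of distinct roots of $P_i(a,y)$ depends only on the set of irreducible factors of $P_{i-1}$ vanishing at $a$.

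**Lemma 2.2.** *Given finitely many non-zero polynomials in $K[x_1,\dots,x_n]$, there is, after a linear change of coordinates, a tower such that each of them divides $P_n$.*

*Proof.* Take a non-constant common multiple. After a linear change of coordinates and scaling, it is monic in $x_n$, and we call it $P_n$.

Suppose $P_n,\dots,P_i$ have been found. For each $m$, the set of $a$ for which $P_i(a,y)$ has $m$ distinct roots is a Boolean combination of zero sets of non-zero polynomials over $K$. Let $P_{i-1}$ be a non-constant common multiple of the finitely many polynomials involved. Make it monic in $x_{i-1}$ by scaling and a linear change of $x_1,\dots,x_{i-1}$. This does not disturb the conditions on $P_n,\dots,P_i$. ∎

Fix a tower. A *divisor* will mean a polynomial dividing $P_1\cdots P_n$. Let $\delta_j(a)$ be the distance from $a_j$ to the set of roots of $P_j(a_{<j},y)$.

**Proposition 2.3.** *Fix $j$. To each $a\in L^n$ with $\delta=\delta_j(a)>0$ one can attach a tuple $\varphi_a=(\varphi_1,\dots,\varphi_n)$ of power series over $L$, converging on the open disc $D$ of centre $a_j$ and radius $\delta$, with the following properties.*

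1. *We have $\varphi_i=a_i$ for $i<j$, $\varphi_j=s$ and $\varphi_a(a_j)=a$. Each $\varphi_i$ is bounded and algebraic over $L(s)$.*
2. *For every divisor $f$, the function $f\circ\varphi_a$ is level.*
3. *The construction commutes with extension of $L$. If $c\in D$ and $b=\varphi_a(c)$, then $\varphi_b=\varphi_a$.*
4. *A single formula over $K$ defines the map $(a,c)\mapsto\varphi_a(c)$ in every algebraically closed extension.*

We call $\varphi_a$ the *$j$-th leaf* through $a$.

*Proof.* The first $j$ coordinates are prescribed. The factors of $P_1,\dots,P_{j-1}$ are constant along them, and those of $P_j$ have no zeros on $D$.

Suppose that $i>j$, that $\varphi_{<i}$ has been defined, and that the factors of $P_{i-1}$ are level along it. By the definition of a tower, Lemma 1.10 applies to $P_i(\varphi_{<i},y)$ over the completed algebraic closure of $L$. Let $\alpha_1,\dots,\alpha_m$ be the distinct roots which it provides. Let $I$ be the set of $l$ for which $|a_i-\alpha_l(a_j)|$ is least, and put
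$$\varphi_i(s)=a_i+\frac1{\#I}\sum_{l\in I}\big(\alpha_l(s)-\alpha_l(a_j)\big).\tag{$*$}$$
The $\alpha_l$ are integral over $L[\varphi_{<i}]$. Hence they are bounded and algebraic over $L(s)$, and their Taylor coefficients are algebraic over $L$. The absolute Galois group of $L$ acts isometrically and so permutes the $\alpha_l$ with $l\in I$. Thus $\varphi_i$ has coefficients in $L$. This gives (1).

For any index $p$, the function $\varphi_i-\alpha_p$ differs from its value at $a_j$ by
$$\frac1{\#I}\sum_{l\in I}\Big((\alpha_l-\alpha_p)(s)-(\alpha_l-\alpha_p)(a_j)\Big).$$
The term with $l=p$, if present, is zero. For $l\neq p$ the function $\alpha_l-\alpha_p$ has constant leading term. So the corresponding term has absolute value strictly less than
$$|(\alpha_l-\alpha_p)(a_j)|\le|a_i-\alpha_p(a_j)|,$$
where the last inequality holds because $l\in I$. As $|\#I|=1$, it follows that $\varphi_i-\alpha_p$ is level.

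Each factor of $P_i$ is, up to a scalar, monic in $x_i$. After substituting $\varphi_{<i}$, it is a scalar times a product of polynomials $y-\alpha_p$. Hence it is level along $\varphi_{\le i}$. This completes the induction and proves (2).

For (3), the point $b$ determines the same disc $D$, and inductively the same functions $\alpha_l$. Each $|\varphi_i-\alpha_l|$ is constant, so $b$ also determines the same set $I$. Then $(*)$ gives the same function $\varphi_i$.

For (4), the bijection $\alpha_l(a_j)\mapsto\alpha_l(c)$ preserves leading terms of differences. It is the only bijection between the two sets of roots to do so. Indeed, suppose that a permutation $\sigma$ of a finite set preserves leading terms of differences and moves some $\alpha$. Then all the differences $\sigma^{q+1}\alpha-\sigma^q\alpha$ have the same non-zero leading term. Their sum around the cycle is zero, which is impossible in residue characteristic $0$. So $(*)$ defines $\varphi_i(c)$ from $a$ and $\varphi_{<i}(c)$ by a first-order formula. ∎

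**Definition 2.4.** For $z=[a]\in\mathbb A^n$ and $t\in[0,1]$, let $\lambda_j(t,z)\in\mathbb A^n$ be the seminorm
$$f\longmapsto\|f\circ\varphi_a\|_{a_j,\,t\delta},$$
where $\delta=\delta_j(a)$ and $\varphi_a$ is the $j$-th leaf. If $\delta=0$, put $\lambda_j(t,z)=z$.

By Proposition 2.3(3), this does not depend on the choice of $a$. For $t<1$ it is the point $[\varphi_a(s)]$, with $s$ generic in $B(a_j,t\delta)$ over $L$. We do not claim that $\lambda_j$ is continuous in $z$.

**Lemma 2.5.** *The map $t\mapsto\lambda_j(t,z)$ is a path starting at $z$, along which $|f|$ is constant for every divisor $f$. For $t'<1$,*
$$\lambda_j(t,\lambda_j(t',z))=\lambda_j(\max(t,t'),z).$$

*Proof.* The first statement follows from Proposition 2.3(2). For the second, assume $\delta>0$ and let $c$ be generic in $B(a_j,t'\delta)$ over $L$. Then $\varphi_a(c)$ represents $\lambda_j(t',z)$ and has the same leaf as $a$. If $t\ge t'$, the seminorms $\|\cdot\|_{c,t\delta}$ and $\|\cdot\|_{a_j,t\delta}$ coincide. If $t<t'$ and $h$ is a bounded series over $L$, then
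$$|h(c)|\le\|h\|_{c,t\delta}\le\|h\|_{c,t'\delta}=\|h\|_{a_j,t'\delta}=|h(c)|. \qquad ∎$$

## 3. Preliminary retraction results

We keep the tower fixed. The aim of this section is to show that each $\lambda_j$ is continuous on a suitable closed set $T_j$, and that it retracts $T_j$ onto $T_{j-1}$.

For $0\le j\le n$, let $T_j$ be the set of $[a]\in\mathbb A^n$ such that $P_{>j}(a)=(P_{j+1}(a),\dots,P_n(a))$ is generic over $K(a_{\le j})$. Thus $T_n=\mathbb A^n$. We put $\Sigma=T_0$. Writing $\bar z$ for the projection of $z$ to $\mathbb A^j$, define
$$\pi_j:T_j\to\mathbb A^j\times[0,\infty)^{n-j},\qquad z\mapsto(\bar z,|P_{>j}(z)|).$$
The target embeds as a closed subset of $\mathbb A^n$, by sending $(\bar z,w)$ to the seminorm $\sum f_\nu u^\nu\mapsto\max|f_\nu(\bar z)|w^\nu$. The set $T_j$ is the preimage of this subset under the morphism
$$F_j=(x_1,\dots,x_j,P_{j+1},\dots,P_n),$$
which is finite because the $P_i$ are monic. Hence $T_j$ is closed, and $\pi_j$ is proper with finite fibres. In particular, **a path in $T_j$ on which $\pi_j$ is constant is itself constant.**

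Let $f^{[m]}$ denote $\frac1{m!}\partial^m f/\partial x_j^m$. Define $\psi_j:[0,1]\times\mathbb A^j\to\mathbb A^j$ by
$$|f(\psi_j(t,\bar z))|=\max_m|f^{[m]}(\bar z)|\,(t\delta_j(\bar z))^m.$$
This replaces $a_j$ by a generic element of $B(a_j,t\delta_j(a))$. Thus the projection of $\lambda_j(t,z)$ to $\mathbb A^j$ is $\psi_j(t,\bar z)$. Let $S_j$ be the set of $[a]\in\mathbb A^j$ such that $P_j(a)$ is generic over $K(a_{<j})$.

**Lemma 3.1.** *The map $\psi_j$ is a strong deformation retraction of $\mathbb A^j$ onto $S_j$, and $T_{j-1}=\{z\in T_j:\bar z\in S_j\}$.*

*Proof.* Where $P_j\neq0$ we have $\delta_j=\min_{m\ge1}|P_j/P_j^{[m]}|^{1/m}$. Everywhere we have $0\le\delta_j\le|P_j|^{1/d}$, with $d$ the degree of $P_j$ in $x_j$. So $\delta_j$ and $\psi_j$ are continuous.

Points with $\delta_j=0$ lie in $S_j$ and are fixed. Suppose $\delta=\delta_j(a)>0$. Let $M$ be the algebraic closure of $K(a_{<j})$, and let $\alpha\in M$ be a root of $P_j(a_{<j},y)$ nearest to $a_j$. If $|a_j-c|<\delta$ for some $c\in M$, then $P_j(a)$ and $P_j(a_{<j},c)$ have the same leading term, so $P_j(a)$ is not generic. Otherwise $|a_j-c|=\max(\delta,|\alpha-c|)$ for all $c\in M$, so $a_j-\alpha$ is generic over $M$. Then so is $P_j(a)$, being a non-zero polynomial in $a_j-\alpha$ without constant term.

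Thus $[a]\in S_j$ exactly when $a_j$ is generic in $B(\alpha,\delta)$ over $M$. Such points are fixed by $\psi_j$, and every path of $\psi_j$ ends at one of them.

The description of $T_{j-1}$ follows from the properties of genericity in Section 1.1, since $K(a_{\le j})$ is algebraic over $K(a_{<j},P_j(a))$. ∎

**Proposition 3.2.** *Let $z\in T_j$ and $\pi_j(z)=(\bar z,w)$. Then $\lambda_j(\cdot,z)$ is the unique path in $T_j$ which starts at $z$ and lifts $t\mapsto(\psi_j(t,\bar z),w)$.*

*Proof.* If $\delta=\delta_j(z)$ is zero, every lift is constant. So assume $\delta>0$.

We first check that $\lambda_j(\cdot,z)$ is a lift. Let $z=[a]$ with $a\in L^n$, and put $u=P_{>j}(a)$. Let $t<1$, and let $s$ be generic in $B(a_j,t\delta)$ over $L$. Then $(u,s-a_j)$ is generic over $K(a_{\le j})$, so $u$ is generic over $K(a_{<j},s)$. By Proposition 2.3(2), $P_{>j}(\varphi_a(s))$ has the same leading terms as $u$. Hence $\lambda_j(t,z)$ lies in $T_j$, over $(\psi_j(t,\bar z),w)$. The same holds for $t=1$ because $T_j$ is closed.

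Now let $z_1,\dots,z_N$ be the points of $\pi_j^{-1}(\bar z,w)$.

*Claim.* If $t<1$ and $z'\in T_j$ lies over $(\psi_j(t,\bar z),w)$, then $z'=\lambda_j(t,z_l)$ for some $l$.

*Proof of Claim.* Take $s$ as above, and take $u'$ generic over $L(s)$ with $|u'|=w$. The tuple $(a_{<j},s,u')$ represents $F_j(z')$. In some extension, we can therefore choose a representative $b$ of $z'$ with $F_j(b)=(a_{<j},s,u')$.

Since $|s-a_j|<\delta$, the leaf $\varphi_b$ is defined at $a_j$. Put $b'=\varphi_b(a_j)$. Then $b'_{\le j}=a_{\le j}$, and $P_{>j}(b')$ has the same leading terms as $u'$. So $[b']=z_l$ for some $l$. The points $b$ and $b'$ have the same leaf, and $B(s,t\delta)=B(a_j,t\delta)$. Hence $\lambda_j(t,z_l)=\lambda_j(t,z')$.

Finally, $\psi_j(t',\psi_j(t,\bar z))=\psi_j(t,\bar z)$ for $t'\le t$, by Lemma 2.5. So $\pi_j$ is constant on the path $\lambda_j(\cdot,z')$ restricted to $[0,t]$, and therefore $\lambda_j(t,z')=z'$. □ (Claim)

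Let $\gamma$ be any lift starting at $z$, and suppose that $\gamma(t_0)=\lambda_j(t_0,z)$ for some $t_0<1$. For $t_0<t<1$, the Claim gives $\gamma(t)=\lambda_j(t,z_l)$ for some $l$ depending on $t$. If $t$ is close enough to $t_0$, continuity allows only those $l$ with $\lambda_j(t_0,z_l)=\gamma(t_0)$. For these, Lemma 2.5 gives
$$\lambda_j(t,z_l)=\lambda_j(t,\gamma(t_0))=\lambda_j(t,z).$$
The set on which the two paths agree is closed and contains $0$, so it is all of $[0,1]$. ∎

By Lemma 1.11, the restriction $H_j$ of $\lambda_j$ to $[0,1]\times T_j$ is continuous. By Lemma 3.1, it maps $\{1\}\times T_j$ into $T_{j-1}$. It fixes $T_{j-1}$ pointwise, since $\pi_j$ is constant on the paths starting there. Put $\rho_n=\mathrm{id}$ and $\rho_{j-1}=H_j(1,\cdot)\circ\rho_j$, and write $\rho=\rho_0$. Let $H$ be the concatenation of the homotopies $H_j(t,\rho_j(\cdot))$ for $j=n,\dots,1$.

**Theorem 3.3.** *The homotopy $H$ is a strong deformation retraction of $\mathbb A^n$ onto $\Sigma$, with end map $\rho$. Moreover:*

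1. *$\rho$, and $|f|$ for every divisor $f$, are constant along its paths;*
2. *a subset of $\mathbb A^n$ which is stable under all the maps $\lambda_j(t,\cdot)$ is stable under $H$;*
3. *$H_j(t,\rho_j(z))=\rho_j(\lambda_j(t,z))$ for all $z\in\mathbb A^n$.*

*Proof.* The first assertion and (2) hold by construction, and $|f|$ is constant along paths by Lemma 2.5. The image under $\rho$ of a path of $H$ is then a path in $\Sigma$ on which $\pi_0$ is constant, so it is constant. This proves (1).

The map $\rho_j$ preserves the projection to $\mathbb A^j$ and the functions $|P_i|$. Hence the right side of (3) is a path in $T_j$ which starts at $\rho_j(z)$ and lifts $(\psi_j(t,\bar z),|P_{>j}(z)|)$. Now apply Proposition 3.2. ∎

### 3.1. The skeleton

**Fact 3.4** ([Du, Théorème 2.8]). Let $E$ be a finite extension of $K(u_1,\dots,u_m)$. There is a finite subset of $E$ such that, for every $r\in\mathbb R_{>0}^m$, any two distinct extensions to $E$ of the Gauss valuation of polyradius $r$ differ on some element of this subset.

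**Proposition 3.5.**

1. *Every finite tuple of polynomials extends to a tuple $g$ such that $|g|:\Sigma\to\mathbb R^m$ is a closed embedding.*
2. *For every polynomial $g$ there is $N\ge1$ such that $a\mapsto|g(\rho[a])|^N$ is piecewise of the form $|p(a)/q(a)|$, with $p,q\in K[x]$. The finitely many pieces are quantifier-free definable over $K$, and the description is valid in all extensions.*

*Proof.* (1) Let $z\in\Sigma$ and $I=\{i:P_i(z)=0\}$. The kernel of the seminorm $z$ is one of the finitely many primes $\mathfrak p$ lying over $(u_i:i\in I)$ under the finite morphism $F_0$. On the fraction field of $K[x]/\mathfrak p$, the point $z$ extends a Gauss valuation of $K(u_i:i\notin I)$.

Put into $g$ the $P_i$, generators of all these primes for all $I$, and numerators and denominators for the finite sets given by Fact 3.4. Then $|g|$ is injective on $\Sigma$. It is proper because $\pi_0$ is, so it is a closed embedding.

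(2) We show by descending induction on $j$ that $e_j(a)=|g(\rho_j[a])|$ is defined by a single formula over $K$ in all algebraically closed extensions with value group $\mathbb R_{>0}$. This is clear for $j=n$.

If $\delta_j(a)=0$, then $e_{j-1}(a)=e_j(a)$. Otherwise, Theorem 3.3(3) and the continuity of $\rho_j$ give
$$e_{j-1}(a)=\lim_{r\to\delta_j(a)^-}e_j(\varphi_a(s_r)),$$
where $s_r$ is generic in $B(a_j,r)$. The map $\varphi_a$ is uniformly definable by Proposition 2.3(4), and generic types of closed balls are uniformly definable. So the expression under the limit is a definable function of $(a,r)$, and its limit is a definable function of $a$.

Quantifier elimination for algebraically closed valued fields now gives the stated form for $e_0$. Every extension embeds in one of the fields considered, so the description holds in all extensions. ∎

## 4. Definable sets and retraction

It remains to choose the tower so that $H$ preserves the space in question. Closures are easier, and we begin with them.

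**Theorem 4.1.** *Assume that $|K^\times|$ is dense in $\mathbb R_{>0}$, and let $X\subseteq K^n$ be definable. Then $\overline X$ is polyhedral. Hence it admits a strong deformation retraction onto a finite simplicial complex, and has a basis of contractible open sets.*

*Proof.* Let a tuple $f$ be given. Choose a tower such that its non-zero entries, and the non-zero polynomials given by Fact 1.1(2), are divisors.

Let $a\in X(K)$. We first show that $\lambda_j(t,[a])\in\overline X$, and for this we may assume $\delta=\delta_j(a)>0$. The leaf $\varphi_a$ is defined over $K$, and divisors have constant leading term along it. So $\varphi_a(c)\in X(K)$ for every $c\in K$ in its disc.

Suppose that $t<1$ and $t\delta\in|K^\times|$. For any polynomial $h$, we have $|h(\varphi_a(c))|=\|h\circ\varphi_a\|_{a_j,t\delta}$ for all $c\in B(a_j,t\delta)$ outside finitely many residue classes. As $k$ is infinite, $\lambda_j(t,[a])$ lies in $\overline X$. These values of $t$ are dense, so the same holds for all $t\in[0,1]$.

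Now suppose that $\rho_j(\overline X)\subseteq\overline X$, which is trivial for $j=n$. For $a\in X(K)$, Theorem 3.3(3) gives
$$H_j(t,\rho_j[a])=\rho_j(\lambda_j(t,[a]))\in\overline X.$$
By continuity, $H_j(t,\rho_j(z))\in\overline X$ for all $z\in\overline X$. In particular $\rho_{j-1}(\overline X)\subseteq\overline X$. By descending induction, $H$ preserves $\overline X$.

Thus $H$ retracts $\overline X$ onto $\overline X\cap\Sigma$, which is the closure of $\rho(X(K))$. Choose $g$ extending $f$ as in Proposition 3.5(1). By Proposition 3.5(2) and Fact 1.1(3), for suitable $N$ the set $|g|^N(\rho(X(K)))$ is definable in the ordered group $|K^\times|$. Its closure is semialgebraic by Lemma 1.3. As $|g|$ is a closed embedding, this closure is $|g|^N(\overline X\cap\Sigma)$. So $\overline X$ is polyhedral, and Lemma 1.9 applies. ∎

The space $X^{\mathrm{an}}$ need not be closed, so we must show separately that the end point of a leaf belongs to it. This is where the residue field matters.

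**Definition 4.2** ([WY]). A field $k$ is *large* if every smooth curve over $k$ with a rational point has infinitely many. A subset of $Z(k)$, for $Z$ a variety, is *étale-open* if it is a union of images of $U(k)$ under étale morphisms $U\to Z$. The field is *éz* if it is large and every definable subset of $k^q$, for every $q$, is a finite union of étale-open subsets of Zariski closed sets.

**Lemma 4.3.** *Let $k$ be éz and $Y\subseteq k^q$ definable. There is a finite set $\mathcal H$ of polynomials over $k$ with the following property. Let $k'\succeq k$, let $C$ be a smooth geometrically irreducible affine curve over $k'$, and let $\theta$ be a morphism from $C$ to affine $q$-space. Suppose that $c_0\in C(k')$, that $\theta(c_0)\in Y(k')$, and that for each $h\in\mathcal H$ the function $h\circ\theta$ is identically zero or does not vanish at $c_0$. Then $\theta(c)\in Y(k')$ for infinitely many $c\in C(k')$.*

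*Proof.* Write $Y=\bigcup Y_i$, with $Y_i$ étale-open in $Z_i(k)$ and $Z_i$ closed. Let $\mathcal H$ consist of equations for the $Z_i$. Once the size of the equations for $C$ and $\theta$ is bounded, the existence of a given finite number of points $c$ is a first-order assertion. So we may assume $k'=k$.

Suppose $\theta(c_0)\in Y_i$. The equations of $Z_i$ vanish at $\theta(c_0)$, so $\theta$ maps $C$ into $Z_i$. Choose an étale morphism $U\to Z_i$ such that the image of $U(k)$ contains $\theta(c_0)$ and lies in $Y_i$. Then $U\times_{Z_i}C$ is a smooth curve with a rational point, and is quasi-finite over $C$. It has infinitely many rational points, and their images in $C$ are as required. ∎

**Proposition 4.4.** *Assume that $|K^\times|$ is divisible and $k$ is éz, and let $X\subseteq K^n$ be definable. There is a finite set $\mathcal F$ of polynomials with the following property. Let $L\succeq K$, and let $\varphi$ be an $n$-tuple of bounded power series over $L$ on an open disc of centre $c$ and radius $r$, each algebraic over $L(s)$. If $\varphi(c)\in X(L)$ and $f\circ\varphi$ is level for all $f\in\mathcal F$, then the seminorm $f\mapsto\|f\circ\varphi\|_{c,r}$ lies in $X^{\mathrm{an}}$.*

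*Proof.* We may assume that $X$ is one of the sets in Fact 1.2, and we use the notation there. Regard $Y$ as a definable set of tuples $(y,v)$ from $k$, with $v\in(k^\times)^l$, which is invariant under multiplying the $v_i$ by $N$-th powers. Take $\mathcal H$ from Lemma 4.3, and write each $h\in\mathcal H$ as $\sum_\nu h_\nu(y)v^\nu$.

Lift $h_\nu$ to a polynomial over the valuation ring of $K$, and substitute for $y$ the corresponding quotients $f_i/f_{i'}$. This gives a rational function $\tilde h_\nu$ whose denominator is a product of powers of $f_1,\dots,f_l$. Let $\mathcal F$ consist of $f_1,\dots,f_m$ and the numerators of all the $\tilde h_\nu$.

Let $\varphi$ be as in the statement, and put $a=\varphi(c)$. By Fact 1.1(1), we may enlarge $L$ so that its value group is $\mathbb R_{>0}$. We may then assume that $c=0$ and $r=1$. Let $k'$ be the residue field of $L$. Give the field $E=L(s,\varphi)$ the absolute value $\|\cdot\|_{0,1}$. It is a finite extension of $L(s)$ with its Gauss valuation.

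A non-zero element of $L[s,\varphi]$ is algebraic over $L(s)$, so has only finitely many zeros in the disc. By the theory of Newton polygons, its norm is attained at one of its coefficients. Reduction of coefficients therefore embeds the residue field $\tilde E$ of $E$ in $k'((\sigma))$, where $\sigma$ is the residue of $s$.

For $i\le l$, the function $(f_i\circ\varphi)/f_i(a)$ has no zeros, so its residue $\varepsilon_i$ lies in $1+\sigma k'[[\sigma]]$. Let $\tilde E'\subseteq k'((\sigma))$ be obtained from $\tilde E$ by adjoining $N$-th roots of the $\varepsilon_i$. This is the function field of a smooth geometrically irreducible affine curve $C$ over $k'$, with a rational point $c_0$ given by $\sigma=0$. Shrinking $C$, we may assume that the tuple $y=y(\varphi)$ from $\tilde E$ is regular on $C$. Its value at $c_0$ is $y(a)$.

Each $\tilde h_\nu\circ\varphi$ is level, and so has constant absolute value, at most $1$. If this value is less than $1$, then $h_\nu(y)=0$ on $C$. If it is $1$, then $h_\nu(y)$ does not vanish at $c_0$. Cosets of the $N$-th powers are Zariski dense. So we can choose representatives $v_i\in k'$ of the classes $\mathrm{res}^N f_i(a)$ such that, for every $h\in\mathcal H$, the function $h(y,v)$ is zero on $C$ or does not vanish at $c_0$.

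Apply Lemma 4.3 to $\theta=(y,v)$. By compactness, there are $k^*\succeq k'$ and a $k'$-embedding $\tilde E'\to k^*$ which takes $(y,v)$ into $Y(k^*)$. Choose a complete valued field $L^*\supseteq E$ with value group $\mathbb R_{>0}$ and residue field $k^*$, inducing this embedding on $\tilde E$. Then $L\preceq L^*$ by Fact 1.1(1).

Consider $\varphi$ as a tuple in $L^*$. We have $|f_i(\varphi)|=|f_i(a)|$ for all $i\le m$. For $i\le l$, the class $\mathrm{res}^N f_i(\varphi)$ is that of $\varepsilon_iv_i$, and so that of $v_i$. Thus $\varphi\in X(L^*)$, and $[\varphi]$ is the seminorm in the statement. ∎

**Theorem 4.5.** *Assume that $|K^\times|$ is divisible and $k$ is éz, and let $X\subseteq K^n$ be definable. Then $X^{\mathrm{an}}$ is polyhedral. Hence it admits a strong deformation retraction onto a finite simplicial complex and has a basis of contractible open sets, and $\widehat X$ has the homotopy type of a finite simplicial complex.*

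*Proof.* Given $f$, choose a tower such that the non-zero members of $f$ and of $\mathcal F$ are divisors. Let $a\in X(L)$ with $L\succeq K$. If $t\delta_j(a)>0$, apply Proposition 4.4 to the restriction of the $j$-th leaf to the open disc of radius $t\delta_j(a)$. This gives $\lambda_j(t,[a])\in X^{\mathrm{an}}$, which is trivial when $t\delta_j(a)=0$. By Theorem 3.3(2), $H$ retracts $X^{\mathrm{an}}$ onto $\rho(X^{\mathrm{an}})=X^{\mathrm{an}}\cap\Sigma$.

Choose $g$ and $N$ by Proposition 3.5. By Fact 1.1(3), one formula of ordered groups with parameters in $|K|$ defines $|g|^N(\rho(X(L)))$ for every $L\succeq K$. We may take it quantifier-free, as the value group is divisible. Every such $L$ has an elementary extension with value group $\mathbb R_{>0}$. So $|g|^N(\rho(X^{\mathrm{an}}))$ is the set defined by this formula over the reals, which is semialgebraic. The remaining assertions follow from Lemma 1.9 and the homotopy equivalence $\widehat X\to X^{\mathrm{an}}$. ∎

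For a definable subset $X$ of projective space, define $X^{\mathrm{an}}$ and $\overline X$ in the same way, inside Berkovich projective space. This covers definable subsets of quasi-projective varieties.

**Corollary 4.6.** *Let $X\subseteq\mathbb P^n(K)$ be definable. Then $\overline X$, under the hypotheses of Theorem 4.1, and $X^{\mathrm{an}}$, under those of Theorem 4.5, have the homotopy type of a finite simplicial complex.*

*Proof.* Let $W\subseteq\mathbb A^{n+1}$ be the compact set on which $\max|x_i|=1$, and let $p$ be its projection onto Berkovich projective space. Let $X'$ be the set of $K$-points of $W$ lying over $X$. Then $p$ maps $X'^{\mathrm{an}}$ onto $X^{\mathrm{an}}$ and, by compactness, $\overline{X'}$ onto $\overline X$.

For $a\in L^{n+1}$, put $m_t[a]=[\mu a]$ with $\mu$ generic in $B(1,t)$ over $L$. If $f=\sum f_d$ with $f_d$ homogeneous of degree $d$, then
$$|f(m_tz)|=\max_e\Big|\sum_d\tbinom de f_d(z)\Big|\,t^e .$$
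So $m_t$ is a homotopy of $W$ preserving the fibres of $p$. It preserves $X'^{\mathrm{an}}$, since $\mu$ can be found in a real-valued elementary extension. It preserves $\overline{X'}$, since for $a\in X'$ the point $m_t[a]$ is a limit of points $[\mu a]$ with $\mu$ a unit of $K$.

Finally, $|f(m_1z)|=\max_d|f_d(z)|$ depends only on $p(z)$. So $m_1$ induces a continuous section of $p$, and $p$ restricts to a homotopy equivalence in both cases. ∎

## 5. The real analytification

Let $R$ be a real closed field with a non-trivial non-archimedean absolute value such that $0\le a\le b$ implies $|a|\le|b|$. We do not assume that $R$ is complete. Let $S\subseteq R^n$ be semialgebraic. Following [JSY], the *real analytification* $S_r^{\mathrm{an}}$ is the set of functions
$$R[x_1,\dots,x_n]\to\mathbb R,\qquad f\mapsto\mathrm{sgn}(f(a))\,|f(a)|,$$
with the topology of pointwise convergence. Here $a$ ranges over the points of $S$ in real closed fields containing $R$, equipped with a compatible absolute value extending that of $R$. By quantifier elimination, its points are the types in $\widehat S$ for the theory of real closed valued fields.

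Let $\tilde S$ be the constructible subset of the real spectrum associated with $S$, and $R(p)$ the ordered residue field at $p\in\tilde S$. We use the facts on real spectra and triangulations in [BCR, Chapters 7 and 9]. The following description is essentially in [JSY].

**Lemma 5.1.** *The space $S_r^{\mathrm{an}}$ is the subspace of $\tilde S$ consisting of those $p$ for which $R$ is cofinal in $R(p)$. It is invariant under semialgebraic homeomorphisms, and is compact if $S$ is closed and bounded.*

*Proof.* If $R(p)$ has a compatible absolute value extending that of $R$, then $R$ is cofinal, because $|R|$ is unbounded. Conversely, if $R$ is cofinal, the formula $|b|=\inf\{|c|:c\in R,\ -c\le b\le c\}$ defines the unique such absolute value on the real closure of $R(p)$.

The topologies agree. Indeed, $\{f>0\}$ is the set where $\mathrm{sgn}(f)|f|>0$. In the other direction, the set where $\mathrm{sgn}(f)|f|>r$ is the union of the sets $\{f>c\}$, for $c\in R$ with $\mathrm{sgn}(c)|c|>r$.

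A semialgebraic homeomorphism induces a homeomorphism of real spectra which preserves the real closures of the residue fields. This gives invariance.

Suppose that $S$ is closed and bounded. A point $p\in\tilde S$ has a proper specialization exactly when some polynomial takes at $p$ a non-zero value infinitesimal over $R$. Since polynomials are bounded on $S$, this happens exactly when $R$ is not cofinal in $R(p)$. So $S_r^{\mathrm{an}}$ is the space of closed points of $\tilde S$, which is compact. ∎

Every semialgebraic set $S$ is semialgebraically homeomorphic to a union of open simplices of a finite simplicial complex with rational vertices. We write $S_{\mathbb R}$ for the union of the same open simplices over $\mathbb R$.

**Theorem 5.2.**

1. *If $R$ has a countable dense subset, then $S_r^{\mathrm{an}}$ is homeomorphic to $S_{\mathbb R}$.*
2. *Otherwise, every path in $S_r^{\mathrm{an}}$ is constant.*
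3. *In either case, if $S$ is closed and bounded, then $S_r^{\mathrm{an}}$ has the shape, and hence the Čech cohomology, of $S_{\mathbb R}$.*

*Proof.* By Lemma 5.1, we may assume that $S$ is a union of open simplices of a finite complex $\Delta_0$ with rational vertices. Let $B=\Delta_0(R)$ be the realization of the whole complex over $R$.

We note first that for distinct $p,q\in B_r^{\mathrm{an}}$ there are a polynomial $f$ and $c>0$ in $R$ with
$$f(p)>c,\qquad f(q)<-c. \tag{$**$}$$
Indeed, up to exchanging $p$ and $q$, some polynomial is positive at $p$ and not at $q$. Its value at $p$ exceeds a positive element of $R$, and we subtract a suitable constant.

(1) Let $R_0$ be a countable dense subfield of $R$. Since $B$ is bounded, in $(**)$ we can take $f$ and $c$ over $R_0$. Enumerate the polynomials over $R_0$ as $f_1,f_2,\dots$.

We construct finite complexes $\Delta_m$ with rational vertices, semialgebraic homeomorphisms $\beta_m:\Delta_m(R)\to B$, and homeomorphisms $b_m:\Delta_m(\mathbb R)\to\Delta_0(\mathbb R)$. Both $\beta_0$ and $b_0$ are the identity, and for $m\ge1$ we require:

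- $f_m\circ\beta_m$ has constant sign on each open simplex;
- the image under $b_m$ of each simplex has diameter less than $1/m$;
- for each open simplex $\sigma$ of $\Delta_m$ there is an open simplex $\tau$ of $\Delta_{m-1}$ such that both $\beta_m(\sigma)\subseteq\beta_{m-1}(\tau)$ and $b_m(\sigma)\subseteq b_{m-1}(\tau)$.

Suppose that stage $m-1$ is complete. Triangulate $\Delta_{m-1}(R)$ compatibly with its open simplices and with the sign of $f_m\circ\beta_{m-1}$. This gives a complex $\Delta_m$ and a semialgebraic homeomorphism $\theta:\Delta_m(R)\to\Delta_{m-1}(R)$, taking each open simplex $\sigma$ into an open simplex $\tau(\sigma)$.

The existence of a homeomorphism with these same inclusions, whose graph is defined by a formula of the same form, is a first-order sentence without parameters. By Tarski's principle there is such a homeomorphism $\theta_{\mathbb R}$ over $\mathbb R$. Put $\beta_m=\beta_{m-1}\circ\theta$ and $b_m=b_{m-1}\circ\theta_{\mathbb R}$. Then subdivide $\Delta_m$ barycentrically until the condition on diameters holds. This completes stage $m$.

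For $p\in B_r^{\mathrm{an}}$, let $\sigma_m(p)$ be the open simplex of $\Delta_m$ whose image under $\beta_m$ contains $p$, in the sense of the real spectrum. The compact sets $b_m(\overline{\sigma_m(p)})$ are nested, with diameters tending to $0$. Let $h(p)$ be their common point. We show that $h:B_r^{\mathrm{an}}\to\Delta_0(\mathbb R)$ is a homeomorphism.

*Continuity.* The image under $\beta_m$ of the open star of $\sigma_m(p)$ is open and semialgebraic. It defines a neighbourhood of $p$, which $h$ maps to within $1/m$ of $h(p)$.

*Injectivity.* Let $p\ne q$, and take $f$ and $c$ over $R_0$ satisfying $(**)$. For large $m$, the closed simplices $\overline{\sigma_m(p)}$ and $\overline{\sigma_m(q)}$ are mapped by $\beta_m$ into $\{f\ge c\}$ and $\{f\le-c\}$ respectively. So they are disjoint, and $h(p)\ne h(q)$.

*Surjectivity.* Given $\xi\in\Delta_0(\mathbb R)$, let $\sigma_m$ be the open simplex with $\xi\in b_m(\sigma_m)$. The real analytifications of the sets $\beta_m(\overline{\sigma_m})$ are nested, non-empty and compact. Any point $p$ in their intersection satisfies $h(p)=\xi$.

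Thus $h$ is a continuous bijection from a compact space to a Hausdorff space, and so a homeomorphism. The proof of surjectivity also shows that $h$ maps $\tau(R)_r^{\mathrm{an}}$ onto $\tau(\mathbb R)$ for each closed simplex $\tau$ of $\Delta_0$. It therefore respects Boolean combinations of closed simplices, and maps $S_r^{\mathrm{an}}$ onto $S_{\mathbb R}$.

(2) Suppose that $\gamma$ is a path between distinct points $p$ and $q$, and take $f$ and $c$ as in $(**)$. For each $e\in R$ with $-c<e<c$, the sets $\{f>e\}$ and $\{f<e\}$ are disjoint and open. So $f(\gamma(t))=e$ for some $t$.

Hence disjoint non-empty open subintervals of $(-c,c)$ give disjoint non-empty open subsets of $[0,1]$, and every family of them is countable. The interval $(-c,c)$ is metrizable, so it has a countable dense subset. It is homeomorphic to $R$, which contradicts the hypothesis.

(3) Here we may take $S=B$. Restriction of polynomials identifies $B_r^{\mathrm{an}}$ with the inverse limit of the compact spaces $\Delta_0(R_0)_r^{\mathrm{an}}$, where $R_0$ ranges over the countable non-trivially valued real closed subfields of $R$. By the proof of (1), each of these spaces is homeomorphic to $\Delta_0(\mathbb R)$, compatibly with the closed simplices.

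Under these homeomorphisms, each transition map sends every closed simplex into itself. It is therefore linearly homotopic to the identity. The inverse system is thus constant in the homotopy category, and its limit has the shape of $\Delta_0(\mathbb R)$. ∎

**Example 5.3.** Let $V$ be an affine variety defined over the real algebraic numbers, so that $V(R)$ and $V(\mathbb R)$ have a common triangulation. If $R$ is the real closure of $\mathbb Q(t)$, with $t$ infinitesimal, then $V(R)_r^{\mathrm{an}}$ is homeomorphic to $V(\mathbb R)$. If $R$ is the field of real Puiseux series, whose residue field is uncountable, then $V(R)_r^{\mathrm{an}}$ contains no non-constant path. In both cases, forgetting signs maps it onto the space $V(R)^{\mathrm{an}}$, which retracts onto a finite simplicial complex by Theorem 4.5.
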